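\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\vf{\varphi}
\newcommand\vL{\varLambda}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CA{\mathcal A}
\newcommand\CK{\mathcal K}
\newcommand\CS{\mathcal S}
\newcommand\CT{\mathcal T}
\newcommand\CZ{\mathcal Z}
\newcommand\FS{\mathfrak S}
\newcommand\Ft{\mathfrak t}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\Sc{\mathscr S}
\newcommand\He{\mathscr H}
\newcommand\sS{\mathsf S}
\newcommand\sT{\mathsf T}
\newcommand\Bj{\mathbf j}
\newcommand\Ba{\mathbf a}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\End{\operatorname{End}}
\newcommand\inv{\operatorname{inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
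\def\remarks{\refstepcounter{thm}\par\medskip\noindent\textbf{Remarks \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\allowdisplaybreaks

\title[Presentations of cyclotomic $q$-Schur algebras]
{A short proof of Wada's presentations of cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Wada's two presentations of the cyclotomic $q$-Schur algebra
and his description of its integral form.
Generators and relations are read off from the tensor space of type A.
The relations are shown to be complete by a direct bound
on the dimension of a highest weight module.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The cyclotomic $q$-Schur algebra $\Sc_{n,r}$ of Dipper, James and Mathas \cite{DJM}
is the endomorphism algebra of a direct sum $M$ of permutation modules
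for the Ariki--Koike algebra $\He_{n,r}$.
Wada \cite[Theorem 7.16]{W1} found two presentations of $\Sc_{n,r}$
with generators of Chevalley type, and described its integral form by divided powers.
This note gives a short proof of the whole of that theorem (Theorem \ref{main}).

For $r=1$ the presentations are due to Doty and Giaquinto \cite{DG},
who started from Jimbo's action of $U_q(\Fgl_m)$ on a tensor space $V^{\otimes n}$ \cite{Ji}.
Doty \cite{Do} extended them to generalized $q$-Schur algebras.
As in \cite{Do} and \cite{W1}, we filter the presented algebra
by the ideals that its weight idempotents generate.

For $r>1$, Du and Rui \cite{DR} wrote $\Sc_{n,r}$ as a product of two Borel subalgebras
and identified these with Borel subalgebras in type A.
The proof in \cite{W1} combines their results with integral Schur--Weyl duality,
the presentation of the Borel subalgebras by Du and Parshall \cite{DP},
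a long computation of commutators in $\He_{n,r}$,
and a theory of standard and simple modules for a class of auxiliary algebras.
Later descriptions of $\Sc_{n,r}$, through current algebras \cite{W3},
shifted quantum affine algebras \cite{W4} or webs \cite{SSW},
use other generators and relations.
We know of no second proof of the theorem itself.

The proof below uses none of the results just listed, apart from Jimbo's action.
It rests on two observations.
The first is that a highest weight module for the presented algebra
can be filtered in $r$ stages, so that each stage only involves quotients
of one simple $U_q(\Fgl_l)$-module.
This bounds its dimension by the number of semistandard tableaux,
and so reduces injectivity to counting.
The second is that $M$ is the image of an endomorphism $u$
of $V^{\otimes n}\otimes_{\He_n}\He_{n,r}$.
Thus $M$ is a submodule for the operators $f_i$ and a quotient module for the operators $e_i$,
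and all relations but one come from $U_q(\Fgl_m)$.
Besides elementary facts on Hecke algebras and tensor space, we quote two theorems:
the textbook description of the simple $U_q(\Fgl_l)$-modules (Theorem \ref{simple})
and the semistandard basis theorem of \cite{DJM} (Theorem \ref{basis}).

Several ingredients have antecedents.
The realization of $M$ as a quotient of an induced tensor space appears in \cite{W4}.
The operator $[\tau_i,e_i]-\gamma_ke_i$ of \S4 is modelled on Drinfeld's loop generators
and on the shift homomorphisms of \cite{FT}, which are used in \cite{W4}.
Lemma \ref{borel} is a form of a known fact about Borel subalgebras of $q$-Schur algebras
(see \cite{PW}, \cite{DP}), and the factorization in Proposition \ref{gen} is that of \cite{DR}.
We include proofs of both.
Kodera and Wada \cite{KW} relate Weyl modules to tensor products of evaluation modules.
That is close in spirit to our bound, although we have not found the argument of \S1 elsewhere.

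The bound is proved in \S1.
In \S2 and \S3 we set up the tensor space and the algebra $\Sc_{n,r}$.
In \S4 we check the relations and prove that the generators generate,
and in \S5 we deduce the presentations.

\section{Algebra $\CS$ and its dimension}

\para
Put $\CZ=\ZZ[q,q^{-1}]$ and $\CA=\CZ[\gamma_1,\dots,\gamma_r]$,
where $q$ and the $\gamma_k$ are indeterminates, and let $\CK$ be the field of fractions of $\CA$.
Algebras are over $\CK$ unless a subscript says otherwise.
We write $[c]=(q^c-q^{-c})/(q-q^{-1})$, $X^{(c)}=X^c/([1][2]\cdots[c])$ and $[X,Y]=XY-YX$.
The \emph{Serre relations} for a family $(X_i)$ are
\[
X_i^2X_j-[2]X_iX_jX_i+X_jX_i^2=0\quad(|i-j|=1),\qquad [X_i,X_j]=0\quad(|i-j|\ge2).
\]

Fix $n,r\geq1$ and integers $0=p_1<p_2<\dots<p_{r+1}=m$ with $p_{k+1}-p_k\ge n$.
The case treated in \cite{W1} is $p_k=(k-1)n$, and its index $(i,k)$ is our $p_k+i$.
The general case is stated in \cite{W2}.
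We call $p_2,\dots,p_r$ the \emph{walls}.
Let $\al_i=\varepsilon_i-\varepsilon_{i+1}\in\ZZ^m$ for $1\le i<m$, and put
\begin{align*}
\vL&=\{\la\in\ZZ_{\ge0}^m\mid \la_1+\dots+\la_m=n\},\\
\vL^+&=\{\la\in\vL\mid \la_i\ge\la_{i+1}\text{ whenever $i<m$ is not a wall}\}.
\end{align*}

\para
The diagram of $\la\in\vL$ has $\la_i$ boxes in row $i$.
Its $k$-th \emph{component} consists of the rows $p_k+1,\dots,p_{k+1}$.
Thus $\vL^+$ is the set of $r$-partitions of $n$.
A filling of $\la\in\vL^+$ is \emph{semistandard} if, for each $k$,
its $k$-th component is an ordinary semistandard tableau with entries in $\{p_k+1,\dots,m\}$.
The entries in row $i$ are then at least $i$.
The \emph{type} of a filling is the $\mu\in\vL$ such that $i$ occurs $\mu_i$ times.

Let $\CT(\la)$ be the set of semistandard fillings of $\la$ and put $d(\la)=\#\CT(\la)$.
The components are filled independently, so
\[
d(\la)=d_1(\la)\cdots d_r(\la),
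\]
where $d_k(\la)$ counts the fillings of the $k$-th component.
Put $d(\la)=0$ for $\la\notin\vL^+$.

The simple $U_q(\Fgl_l)$-module of highest weight $\nu$ has the following standard description.

\begin{thm}[{\cite[4.21, 5.9, 5.15]{Ja}}]\label{simple}
Let $U^-$ be the algebra with generators $f_1,\dots,f_{l-1}$ and the Serre relations,
and let $\nu=(\nu_1,\dots,\nu_l)$ be a partition.
The dimension of $U^-/\sum_iU^-f_i^{\,\nu_i-\nu_{i+1}+1}$
is the number of semistandard tableaux of shape $\nu$ with entries in $\{1,\dots,l\}$.
\end{thm}

\para\label{abstractS}
In this section $\CS$ is any algebra generated by elements
$E_i,F_i$ $(1\le i<m)$ and $1_\la$ $(\la\in\vL)$ with the properties below.
We set $1_\la=0$ for $\la\in\ZZ^m\setminus\vL$.
\begin{gather}
1_\la1_\mu=\delta_{\la\mu}1_\la,\qquad \sum_{\la\in\vL}1_\la=1,\label{R1}\\
E_i1_\la=1_{\la+\al_i}E_i,\qquad F_i1_\la=1_{\la-\al_i}F_i\qquad(\la\in\ZZ^m),\label{R2}\\
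(E_i)\text{ and }(F_i)\text{ satisfy the Serre relations},\label{R3}\\
[E_i,F_j]=0\qquad(i\ne j),\label{R4}\\
[E_i,F_i]1_\la=[\la_i-\la_{i+1}]1_\la\qquad(i\text{ not a wall}).\label{R5}
\end{gather}
At a wall $i$ we only assume that
\begin{equation}\label{R6}
[E_i,F_i]1_\la\text{ is a linear combination of elements }
F_{i_1}\cdots F_{i_c}E_{j_1}\cdots E_{j_{c'}}1_\la .
\end{equation}
By \eqref{R2}, $[E_i,F_i]$ commutes with $1_\la$.
Multiplying \eqref{R6} on the left by $1_\la$, we see that only the words with
$\al_{i_1}+\dots+\al_{i_c}=\al_{j_1}+\dots+\al_{j_{c'}}$ are needed.
These have $c=c'$ and commute with $1_\la$.
It follows that the opposite algebra of $\CS$ has the same properties,
with $E_i$ and $F_i$ interchanged.
Note also that, as $\vL$ is finite, all long enough monomials in the $F_i$ vanish.

\begin{lem}\label{hw}
Let $W=\CS v$ be a left module with $1_\la v=v$ and $E_iv=0$ for all $i$.
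Then $\dim W\le d(\la)$.
\end{lem}

\begin{proof}
We may assume $v\neq0$.

\emph{Step 1: $W$ is spanned by the vectors $F_{i_1}\cdots F_{i_l}v$.}
Let $W(l)$ be the span of those of length $l$, and put $W(-1)=0$.
Each $W(l)$ is stable under the $1_\mu$.
So it suffices to show $E_iW(l)\subset W(l-1)$, which is true for $l=0$.
Suppose it is true up to $l$.
Then every word $F_{i_1}\cdots F_{i_c}E_{j_1}\cdots E_{j_c}$ preserves $W(l)$,
and hence so does every $[E_i,F_j]$.
Therefore $E_iF_jw=F_jE_iw+[E_i,F_j]w\in W(l)$ for $w\in W(l)$, as required.

\emph{Step 2: $\la\in\vL^+$, and $F_i^{\la_i-\la_{i+1}+1}v=0$ if $i$ is not a wall.}
For such $i$, \eqref{R5} gives
\[
E_iF_i^cv=[c][\la_i-\la_{i+1}-c+1]F_i^{c-1}v .
\]
So the least $c\ge1$ with $F_i^cv=0$ equals $\la_i-\la_{i+1}+1$.

\emph{Step 3: the bound.}
Let $\CS_k^-$ be the unital subalgebra generated by the $F_i$ with $i>p_k$, and put $W_k=\CS_k^-v$.
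Then $W_1=W$ and $W_{r+1}=\CK v$. So it is enough to prove that
\[
\dim W_k\le d_k(\la)\dim W_{k+1}\qquad(1\le k\le r).
\]
The space $W_{k+1}$ is graded by the length of monomials,
because monomials of different lengths give vectors of different weights.
Choose a basis $w_1,\dots,w_s$ of $W_{k+1}$ of the form $w_j=X_jv$,
where the $X_j$ are monomials in the $F_i$ with $i>p_{k+1}$, listed by decreasing length.
Then
\begin{align*}
&F_i^{\la_i-\la_{i+1}+1}w_j=0&&\text{if }p_k<i<p_{k+1},\\
&F_i^{\la_i+1}w_j=0&&\text{if }i=p_{k+1}<m,\\
&F_iw_j\in\CK w_1+\dots+\CK w_{j-1}&&\text{if }i>p_{k+1}.
\end{align*}
The first line follows from Step 2, since $F_i$ commutes with $X_j$.
For the second, the weight of $w_j$ has $i$-th coordinate $\la_i$,
and weights in $\vL$ have no negative coordinate.
The third follows from the ordering of the basis.

Filter $W_k$ by the $\CS_k^-$-submodules $\CS_k^-w_1+\dots+\CS_k^-w_j$ for $0\le j\le s$.
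The $j$-th quotient is generated by the image of $w_j$.
By the three lines above, this image satisfies the relations of Theorem \ref{simple} for
\[
l=m-p_k,\qquad \nu=(\la_{p_k+1},\dots,\la_{p_{k+1}},0,\dots,0).
\]
Hence each of the $s$ quotients has dimension at most $d_k(\la)$.
\end{proof}

\begin{prop}\label{bound}
We have $\dim\CS\le\sum_{\la\in\vL^+}d(\la)^2$.
\end{prop}

\begin{proof}
Order $\vL$ lexicographically.
Let $J_{\ge\la}$ and $J_{>\la}$ be the two-sided ideals generated by the $1_\mu$
with $\mu\ge\la$ and with $\mu>\la$ respectively.
These form a chain from $\CS$ to $0$.
In $\ol\CS=\CS/J_{>\la}$ we have $E_i1_\la=0=1_\la F_i$ by \eqref{R2}.
Lemma \ref{hw}, applied to $\CS$ and to its opposite algebra, shows that
$\ol\CS1_\la$ and $1_\la\ol\CS$ have dimension at most $d(\la)$.
So $J_{\ge\la}/J_{>\la}=(\ol\CS1_\la)(1_\la\ol\CS)$ has dimension at most $d(\la)^2$.
\end{proof}

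\section{Tensor space of type A}

\para
The algebra $U_q=U_q(\Fgl_m)$ has generators $e_i,f_i$ $(1\le i<m)$
and $K_j^{\pm1}$ $(1\le j\le m)$. Put $\wt K_i=K_iK_{i+1}^{-1}$. The relations are
\begin{gather}
K_iK_j=K_jK_i,\qquad K_jK_j^{-1}=K_j^{-1}K_j=1,\label{U1}\\
K_je_iK_j^{-1}=q^{\delta_{j,i}-\delta_{j,i+1}}e_i,\qquad
K_jf_iK_j^{-1}=q^{\delta_{j,i+1}-\delta_{j,i}}f_i,\label{U2}\\
(e_i)\text{ and }(f_i)\text{ satisfy the Serre relations},\label{U3}
\end{gather}
together with $[e_i,f_j]=\delta_{ij}(\wt K_i-\wt K_i^{-1})/(q-q^{-1})$.
We use the coproduct with $\Delta(K_j)=K_j\otimes K_j$,
$\Delta(e_i)=e_i\otimes\wt K_i+1\otimes e_i$ and
$\Delta(f_i)=f_i\otimes1+\wt K_i^{-1}\otimes f_i$.
The $q$-binomial theorem gives
\begin{equation}\label{coprod}
\Delta(f_i^{(c)})=\sum_{s=0}^cq^{s(c-s)}f_i^{(s)}\wt K_i^{\,s-c}\otimes f_i^{(c-s)},
\end{equation}
and a similar formula for $e_i^{(c)}$.

Let $V$ have basis $v_1,\dots,v_m$, with
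$e_iv_j=\delta_{j,i+1}v_i$, $f_iv_j=\delta_{ij}v_{i+1}$ and $K_iv_j=q^{\delta_{ij}}v_j$.
For a word $\Bj=j_1\cdots j_l$, put $v_\Bj=v_{j_1}\otimes\dots\otimes v_{j_l}$,
and let $\inv(\Bj)$ be its number of inversions.
The divided powers $e_i^{(c)}$ and $f_i^{(c)}$ preserve the $\CZ$-span of the $v_\Bj$.

\para
Let $\He_n$ be the Hecke algebra of $\FS_n$, with $(T_j-q)(T_j+q^{-1})=0$.
Permutations act on the right. Put
\[
t_j=qT_j,\qquad t_w=q^{\ell(w)}T_w,\qquad x_\mu=\sum_{w\in\FS_\mu}t_w,
\]
where $\FS_\mu$ is the Young subgroup of $\mu\in\vL$.
Let $\He_\mu$ be the corresponding subalgebra of $\He_n$.

The algebra $\He_n$ acts on $V^{\otimes n}$ on the right, and this action commutes with $U_q$ \cite{Ji}.
Here $T_j$ acts on the factors $j$ and $j+1$.
It sends $v_a\otimes v_a$ to $qv_a\otimes v_a$, and $v_a\otimes v_b$ to $v_b\otimes v_a$ if $a<b$;
the quadratic relation determines the rest.
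Put $v_\mu=v_1^{\otimes\mu_1}\otimes\dots\otimes v_m^{\otimes\mu_m}$.
We identify the weight space $v_\mu\He_n$ with $x_\mu\He_n$ by $v_\mu\mapsto x_\mu$.
If $d$ is the shortest element of $\FS_\mu d$, then
\begin{equation}\label{word}
v_\mu t_d=q^{\inv(\Bj)}v_\Bj,
\end{equation}
where $\Bj$ arises from the word of $v_\mu$ by moving the letter in each position $j$ to position $jd$.

\para\label{notation}
Define two sums of $c$ terms each (so they are zero for $c=0$):
\[
P_j^c=1+t_{j-1}+t_{j-1}t_{j-2}+\cdots,\qquad R_j^c=1+t_j+t_jt_{j+1}+\cdots .
\]
They satisfy
\begin{equation}\label{rec}
P_{j+1}^{c+1}=1+t_jP_j^c,\qquad R_j^{c+1}=1+t_jR_{j+1}^c .
\end{equation}
Put $N_i(\mu)=\mu_1+\dots+\mu_i$. When $\mu$ and $i$ are fixed, we abbreviate
\[
N=N_i(\mu),\quad a=\mu_i,\quad b=\mu_{i+1},\quad P=P_N^a,\quad R=R_{N+1}^b .
\]
The elements $P$ and $R$ lie in $\He_\mu$ and commute with each other. We have
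\begin{equation}\label{ef}
f_iv_\mu=q^{1-a}v_{\mu-\al_i}P,\qquad e_iv_\mu=q^{1-b}v_{\mu+\al_i}R
\end{equation}
(compare \cite[Appendix A]{W1}, where these formulas are credited to Shoji).
Indeed, the term of $f_iv_\mu$ in which the factor $N-s$ is changed is
$q^{s+1-a}v_{\mu-\al_i}T_{N-1}\cdots T_{N-s}$.
The term of $e_iv_\mu$ in which the factor $N+1+s$ is changed is
$q^{s+1-b}v_{\mu+\al_i}T_{N+1}\cdots T_{N+s}$.

\para
Let ${}_\CZ U^-$ be the $\CZ$-algebra generated by the $f_i^{(c)}$.
For a filling $\sS$ of $\la\in\vL$, put
\[
\xi_\sS=\sum_\Bj q^{\inv(\Bj)}v_\Bj .
\]
The sum is over the distinct words obtained by permuting the entries within each row of $\sS$
and then reading the rows in order.

\begin{lem}\label{borel}
If the entries in row $i$ of $\sS$ lie in $\{i,\dots,m\}$ for every $i$,
then $\xi_\sS\in{}_\CZ U^-v_\la$.
\end{lem}

\begin{proof}
For a word $\Ba$, let $\xi(\Ba)$ be the sum of $q^{\inv(\Bj)}v_\Bj$ over its distinct rearrangements $\Bj$.
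Inversions between different rows do not depend on the order within the rows.
So $\xi_\sS$ is a power of $q$ times $\xi(\Ba_1)\otimes\dots\otimes\xi(\Ba_m)$,
where $\Ba_i$ is row $i$ of $\sS$.

By \eqref{coprod} and induction on $l$, we have
$f_j^{(c)}v_j^{\otimes l}=q^{-c(l-c)}\xi(\Ba)$,
where $\Ba$ has $l-c$ letters $j$ and $c$ letters $j+1$.
Moreover $f_j$ ignores the tensor factors $v_h$ with $h<j$.
Applying this for $j=i,\dots,m-1$ in turn, we find that $\xi(\Ba_i)$ is a power of $q$ times
$f_{m-1}^{(c_{m-1})}\cdots f_i^{(c_i)}v_i^{\otimes\la_i}$,
where $c_j$ is the number of letters of $\Ba_i$ greater than $j$.

Put $v=v_i^{\otimes\la_i}$ and
$Y_i={}_\CZ U^-(v_i^{\otimes\la_i}\otimes\dots\otimes v_m^{\otimes\la_m})$.
By descending induction on $i$, it now suffices to show that $Xv\otimes w\in Y_i$
for all $w\in Y_{i+1}$ and all monomials $X$ in the $f_j^{(c)}$.
Only the $f_j$ with $j>i$ act nontrivially on $Y_{i+1}$, and these ignore $v$.
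This settles the case $X=1$.
In general, \eqref{coprod} shows that $X(v\otimes w)-Xv\otimes w$ is a sum of terms $X'v\otimes w'$,
where $w'\in Y_{i+1}$ and $X'$ is a monomial of smaller total degree than $X$.
Induction on the degree finishes the proof.
\end{proof}

\section{Review of cyclotomic $q$-Schur algebras}

\para
The Ariki--Koike algebra $\He=\He_{n,r}$ is obtained from $\He_n$ by adjoining $T_0$, subject to
\[
\prod_{k=1}^r(T_0-\gamma_k)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad [T_0,T_j]=0\quad(j\ge2).
\]
The algebra ${}_\CA\He$ defined in the same way over $\CA$ is a free $\CA$-module \cite{AK},
and we regard it as a subring of $\He$.
Let $*$ be the anti-automorphism fixing every $T_j$.
The elements $L_1=T_0$ and $L_{j+1}=T_jL_jT_j$ commute with each other and are fixed by $*$.
For $j\geq 1$, the element $t_j$ commutes with $L_l$ for $l\ne j,j+1$,
and with $L_j+L_{j+1}$ and $L_jL_{j+1}$. The quadratic relation gives
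\begin{equation}\label{tL}
t_jL_{j+1}-L_jt_j=L_{j+1}t_j-t_jL_j=(q^2-1)L_{j+1}.
\end{equation}
In particular, an $\FS_\mu$-invariant polynomial in $L_1,\dots,L_n$ commutes with $\He_\mu$.

For $\mu\in\vL$, put
\[
u_\mu=\prod_{k=2}^r\ \prod_{j=1}^{N_{p_k}(\mu)}(L_j-\gamma_k),\qquad
m_\mu=x_\mu u_\mu=u_\mu x_\mu,\qquad M^\mu=m_\mu\He .
\]
The cyclotomic $q$-Schur algebra is $\Sc_{n,r}=\End_\He(M)$, where $M=\bigoplus_{\mu\in\vL}M^\mu$.
Replacing $\He$ by ${}_\CA\He$ defines ${}_\CA M$ and ${}_\CA\Sc_{n,r}$.
We identify ${}_\CA\Sc_{n,r}$ with the ring of elements of $\Sc_{n,r}$ that preserve ${}_\CA M$.
Let $1_\mu$ be the projection onto $M^\mu$.

\para
Let $\Ft^\la$ be the diagram of $\la$ filled with $1,\dots,n$ in order along successive rows.
For $w\in\FS_n$, let $\mu(\Ft^\la w)$ be the filling obtained from $\Ft^\la w$
by replacing each entry with the number of its row in $\Ft^\mu$.
For $\sS\in\CT(\la)$ of type $\mu$, put
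\[
y_\sS=\sum_d t_d,
\]
where $d$ runs over the permutations such that $\Ft^\la d$ has increasing rows and $\mu(\Ft^\la d)=\sS$.
These tableaux $\Ft^\la d$ are automatically standard, since the columns of $\sS$ increase strictly.
The next theorem is the semistandard basis theorem.
The Hecke generators and the parameter of \cite{DJM} are our $t_j$ and $q^2$.

\begin{thm}[{\cite[Theorem 6.6]{DJM}}]\label{basis}
Let $\la\in\vL^+$, and let $\sS,\sT\in\CT(\la)$ have types $\mu,\nu$.
There is a homomorphism $\vf_{\sS\sT}\colon M^\nu\to M^\mu$ with
$\vf_{\sS\sT}(m_\nu)=y_\sS^*m_\la y_\sT$.
Extended by zero to $M$, these maps form an $\CA$-basis of ${}_\CA\Sc_{n,r}$
and a $\CK$-basis of $\Sc_{n,r}$.
The linear map $*\colon\vf_{\sS\sT}\mapsto\vf_{\sT\sS}$ is an anti-automorphism.
\end{thm}

\para
In particular,
\begin{equation}\label{dim}
\dim\Sc_{n,r}=\sum_{\la\in\vL^+}d(\la)^2 .
\end{equation}
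By linearity, $\vf^*(m_\mu)=\vf(m_\nu)^*$ for every homomorphism $\vf\colon M^\nu\to M^\mu$.
Let $\sT^\la\in\CT(\la)$ have all entries of row $i$ equal to $i$.
Then $y_{\sT^\la}=1$, so
\begin{equation}\label{factor}
\vf_{\sS\sT}=\vf_{\sS\sT^\la}\,(\vf_{\sT\sT^\la})^* .
\end{equation}

\para\label{generators}
We recall the elements used in \cite[\S6]{W1}.
Put $x_{\nu\mu}=\sum_{w\in\FS_\nu\FS_\mu}t_w$.
Define maps $\vf_i^\pm\colon M^\mu\to M^{\mu\pm\al_i}$ and $\sigma_i\colon M^\mu\to M^\mu$ by
\begin{align*}
\vf_i^+(m_\mu)&=q^{1-\mu_{i+1}}u_{\mu+\al_i}\,x_{\mu+\al_i,\mu},\\
\vf_i^-(m_\mu)&=q^{1-\mu_i}x_{\mu-\al_i,\mu}\,u_\mu,\\
\sigma_i(m_\mu)&=m_\mu\sigma_{i,\mu},\qquad\text{where }
\sigma_{i,\mu}=\sum_{N_{i-1}(\mu)<j\le N_i(\mu)}L_j .
\end{align*}
Here $\vf_i^\pm$ is zero on $M^\mu$ if $\mu\pm\al_i\notin\vL$.
We check in \S4 that these formulas define elements of $\Sc_{n,r}$.
Granting this, $x_{\nu\mu}^*=x_{\mu\nu}$ gives
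\begin{equation}\label{star}
(\vf_i^-1_\mu)^*=q^{1-\mu_i+\mu_{i+1}}1_\mu\vf_i^+ .
\end{equation}
In the notation of \ref{notation}, the terms of $R$ and of $P$ correspond to
the shortest right coset representatives of $\FS_{\mu\pm\al_i}\cap\FS_\mu$ in $\FS_\mu$. Hence
\begin{equation}\label{coset}
x_{\mu+\al_i,\mu}=x_{\mu+\al_i}R,\qquad x_{\mu-\al_i,\mu}=x_{\mu-\al_i}P .
\end{equation}

\section{Generators of $\Sc_{n,r}$ and their relations}

\para
Consider the $(U_q,\He)$-bimodule
\[
\wt M=V^{\otimes n}\otimes_{\He_n}\He=\bigoplus_{\mu\in\vL}v_\mu\He .
\]
Since $x_\mu$ is a nonzero multiple of an idempotent, $v_\mu\He$ is identified with $x_\mu\He$.
Thus $M\subset\wt M$, with $m_\mu=v_\mu u_\mu$.

Suppose that for each $\mu$ we are given an $\FS_\mu$-invariant polynomial $z_\mu$ in the $L_j$.
Then $z(v_\mu h)=v_\mu z_\mu h$ defines an $\He$-endomorphism $z$ of $\wt M$,
namely left multiplication by $z_\mu$ on $x_\mu\He$.
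Any two such endomorphisms commute.
In this way we obtain $u$, the $\sigma_i$, and
\[
\tau_i=\sigma_1+\dots+\sigma_i,\qquad \tau_{i,\mu}=L_1+\dots+L_{N_i(\mu)} .
\]
We have $M=u\wt M$. So $\sigma_i$ preserves $M$, and it restricts to the map of \ref{generators}.

As $P$ and $R$ commute with $z_\mu$, formula \eqref{ef} gives
\begin{equation}\label{comm}
\begin{aligned}
{[z,e_i]}\,v_\mu&=q^{1-b}v_{\mu+\al_i}(z_{\mu+\al_i}-z_\mu)R,\\
{[z,f_i]}\,v_\mu&=q^{1-a}v_{\mu-\al_i}(z_{\mu-\al_i}-z_\mu)P .
\end{aligned}
\end{equation}
In particular $\tau_i$ commutes with $f_j$ for $j\ne i$.
Also $e_i'=[\tau_i,e_i]$ satisfies
\begin{equation}\label{eprime}
e_i'v_\mu=q^{1-b}v_{\mu+\al_i}L_{N+1}R .
\end{equation}
Put $\hat e_i=e_i'-\gamma_ke_i$ if $i=p_k$ is a wall, and $\hat e_i=e_i$ otherwise.

\begin{lem}\label{restrict}
We have $\hat e_iu=ue_i$.
The operators $\hat e_i$ and $f_i$ preserve $M$,
and their restrictions to $M$ are $\vf_i^+$ and $\vf_i^-$.
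\end{lem}

\begin{proof}
Let $\mu+\al_i\in\vL$. Put $h=L_{N+1}-\gamma_k$ if $i=p_k$ is a wall, and $h=1$ otherwise.
Then $u_{\mu+\al_i}=hu_\mu$ and $\hat e_iv_\mu=q^{1-b}v_{\mu+\al_i}hR$.
Since $R$ commutes with $u_\mu$,
\[
\hat e_i(v_\mu u_\mu)=q^{1-b}v_{\mu+\al_i}u_{\mu+\al_i}R=u(e_iv_\mu).
\]
Next let $\mu-\al_i\in\vL$. Then
\[
f_i(v_\mu u_\mu)=q^{1-a}v_{\mu-\al_i}Pu_\mu=q^{1-a}v_{\mu-\al_i}u_\mu P,
\]
which lies in $M$ because $u_{\mu-\al_i}$ divides $u_\mu$.
By \eqref{coset}, these are the values prescribed in \ref{generators}.
If $\mu+\al_i\notin\vL$ (resp.\ $\mu-\al_i\notin\vL$),
then $e_i$ and $\hat e_i$ (resp.\ $f_i$) kill $v_\mu$.
\end{proof}

The following lemma is the one relation that does not come from $U_q$.

\begin{lem}\label{wall}
We have $[e_i',f_i]v_\mu=q^{a-b}v_\mu(q^{-1}\sigma_{i,\mu}-q\sigma_{i+1,\mu})$.
\end{lem}

\begin{proof}
By \eqref{ef}, \eqref{eprime} and \eqref{rec},
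\begin{align*}
e_i'f_iv_\mu&=q^{1-a-b}v_\mu L_N(1+t_NR)P,\\
f_ie_i'v_\mu&=q^{1-a-b}v_\mu(1+t_NP)L_{N+1}R .
\end{align*}
These formulas remain valid for $a=0$ or $b=0$, if the terms containing $P=0$ or $R=0$ are omitted.
The element $P$ commutes with $R$ and with $L_{N+1}$, and $(q^2-1)v_\mu P=(q^{2a}-1)v_\mu$.
So \eqref{tL} gives
\begin{align*}
q^{a+b-1}[e_i',f_i]v_\mu
&=v_\mu\bigl(L_NP-L_{N+1}R-(q^2-1)PL_{N+1}R\bigr)\\
&=v_\mu L_NP-q^{2a}v_\mu L_{N+1}R .
\end{align*}
It remains to check that
\[
v_\mu L_{N+1}R=v_\mu\sigma_{i+1,\mu},\qquad v_\mu L_NP=q^{2a-2}v_\mu\sigma_{i,\mu}.
\]
If $t_j\in\He_\mu$, then $v_\mu L_jt_j=v_\mu T_jL_jT_j=v_\mu L_{j+1}$.
This gives the first identity term by term.
If $t_{j-c+1},\dots,t_j\in\He_\mu$, then \eqref{rec} and \eqref{tL} give
\begin{align*}
v_\mu L_{j+1}P_{j+1}^{c+1}
&=v_\mu L_{j+1}+q^2v_\mu L_jP_j^c+(q^2-1)v_\mu P_j^cL_{j+1}\\
&=q^{2c}v_\mu L_{j+1}+q^2v_\mu L_jP_j^c .
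\end{align*}
By induction on $c$, we get $v_\mu L_jP_j^c=q^{2c-2}v_\mu(L_{j-c+1}+\dots+L_j)$
whenever $j-c+1,\dots,j$ lie in one row of $\Ft^\mu$.
The second identity is the case $j=N$, $c=a$.
\end{proof}

\begin{prop}\label{relations}
The elements $E_i=\vf_i^+$, $F_i=\vf_i^-$ and $1_\la$ of $\Sc_{n,r}$ satisfy \eqref{R1}--\eqref{R5}.
At a wall $i=p_k$,
\[
[\vf_i^+,\vf_i^-]1_\la=
\bigl(-\gamma_k[\la_i-\la_{i+1}]+q^{\la_i-\la_{i+1}}(q^{-1}\sigma_i-q\sigma_{i+1})\bigr)1_\la .
\]
\end{prop}

\begin{proof}
Relations \eqref{R1} and \eqref{R2} are clear.
The Serre relations pass from the $f_i$ to the $\vf_i^-$ by restriction.
They pass from the $e_i$ to the $\vf_i^+$ because $\vf_i^+u=ue_i$ and $u\wt M=M$.
Next, $[\vf_i^+,\vf_j^-]$ is the restriction of $[\hat e_i,f_j]$.
For $j\ne i$ it vanishes, since $f_j$ commutes with both $e_i$ and $\tau_i$.
For $j=i$, use $[e_i,f_i]v_\la=[\la_i-\la_{i+1}]v_\la$ and Lemma \ref{wall}.
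\end{proof}

\begin{prop}\label{gen}
The divided powers $(\vf_i^\pm)^{(c)}$ belong to ${}_\CA\Sc_{n,r}$.
This algebra is spanned over $\CA$ by the products $X^-1_\la X^+$,
where $X^\pm$ is a monomial in the $(\vf_i^\pm)^{(c)}$.
\end{prop}

\begin{proof}
The operator $e_i^{(c)}$ preserves $\bigoplus_\mu v_\mu\,{}_\CA\He$,
whose image under $u$ is ${}_\CA M$.
Since $(\vf_i^+)^{(c)}u=ue_i^{(c)}$, we get $(\vf_i^+)^{(c)}\in{}_\CA\Sc_{n,r}$.
By \eqref{star}, the anti-automorphism $*$ exchanges
$(\vf_i^-)^{(c)}1_\mu$ and $1_\mu(\vf_i^+)^{(c)}$ up to powers of $q$.
As $*$ preserves ${}_\CA\Sc_{n,r}$, the first assertion follows.

By \eqref{factor} and \eqref{star}, it remains to write each $\vf_{\sS\sT^\la}$
as a $\CZ$-linear combination of elements $X^-1_\la$.
Let $\sS$ have type $\mu$.
Let $D$ be the set of $w\in\FS_n$ such that $\mu(\Ft^\la w)$ agrees with $\sS$
up to permutations within rows.
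Then $\FS_\la D\FS_\mu=D$.
The shortest elements of the cosets $\FS_\la w\subset D$ are exactly those that occur in $y_\sS$.
So $x_\la y_\sS=\sum_{w\in D}t_w$, and applying $*$ gives
\[
y_\sS^*x_\la=\sum_{w\in D^{-1}}t_w=x_\mu\sum_dt_d,
\]
where $d$ runs over the shortest elements of the cosets $\FS_\mu d\subset D^{-1}$.
For such $d$, the word $\Bj$ in \eqref{word} is the row reading of $\mu(\Ft^\la d^{-1})$.
Hence $y_\sS^*x_\la$ is the vector $\xi_\sS\in v_\mu\He_n$.
By Lemma \ref{borel}, $\xi_\sS=Xv_\la$ for some $X\in{}_\CZ U^-$. Therefore
\[
\vf_{\sS\sT^\la}(m_\la)=y_\sS^*x_\la u_\la=(Xv_\la)u_\la=Xm_\la .
\]
Since $f_i$ restricts to $\vf_i^-$ on $M$, this is the required expression.
\end{proof}

\section{The two presentations}

\para\label{first}
By Proposition \ref{gen} and \eqref{R2}, for each $i$ and $\la$ there is a linear combination
$g_i^\la(F,E)$ of formal words $F_{i_1}\cdots F_{i_c}E_{j_1}\cdots E_{j_{c'}}$ such that
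\begin{equation}\label{g}
\sigma_i1_\la=g_i^\la(\vf^-,\vf^+)1_\la\quad\text{in }\Sc_{n,r}.
\end{equation}
Fix any such choice, and put $G_i^\la=q^{-1}g_i^\la-qg_{i+1}^\la$.

Let $\CS_{n,r}$ be the algebra with generators $E_i,F_i$ $(1\le i<m)$ and $1_\la$ $(\la\in\vL)$,
defined by the relations \eqref{R1}--\eqref{R5} and, for each wall $i=p_k$,
\begin{equation}\label{R7}
[E_i,F_i]=\sum_{\la\in\vL}
\bigl(-\gamma_k[\la_i-\la_{i+1}]+q^{\la_i-\la_{i+1}}G_i^\la(F,E)\bigr)1_\la .
\end{equation}
Let ${}_\CA\CS_{n,r}$ be its $\CA$-subalgebra generated by all $E_i^{(c)}$, $F_i^{(c)}$ and $1_\la$.

\para\label{second}
For $\la\in\vL$, put
\[
K_\la=\prod_{j=1}^m\prod_{s=1}^{\la_j}\frac{K_jq^{1-s}-K_j^{-1}q^{s-1}}{q^s-q^{-s}} .
\]
Let $U_{n,r}$ be the algebra with generators $e_i,f_i$ $(1\le i<m)$ and $K_j^{\pm1}$ $(1\le j\le m)$,
defined by the relations \eqref{U1}--\eqref{U3} and
\begin{gather}
K_1\cdots K_m=q^n,\qquad (K_j-1)(K_j-q)\cdots(K_j-q^n)=0,\label{U4}\\
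[e_i,f_j]=\delta_{ij}\eta_i,\label{U5}
\end{gather}
where
\[
\eta_i=\begin{cases}
\dfrac{\wt K_i-\wt K_i^{-1}}{q-q^{-1}}&\text{if $i$ is not a wall},\\[4mm]
-\gamma_k\dfrac{\wt K_i-\wt K_i^{-1}}{q-q^{-1}}
+\wt K_i\displaystyle\sum_{\la\in\vL}G_i^\la(f,e)K_\la&\text{if $i=p_k$ is a wall}.
\end{cases}
\]

\begin{thm}[{Wada \cite[Theorem 7.16]{W1}}]\label{main}
The following hold for every choice of the elements $g_i^\la$ in \eqref{g}.
\begin{enumerate}
\item
The assignment $E_i\mapsto\vf_i^+$, $F_i\mapsto\vf_i^-$, $1_\la\mapsto1_\la$
defines an isomorphism $\Phi\colon\CS_{n,r}\to\Sc_{n,r}$.
Thus the generators and relations of \ref{first} present $\Sc_{n,r}$.
\item
The map $\Phi$ restricts to an isomorphism ${}_\CA\CS_{n,r}\to{}_\CA\Sc_{n,r}$.
\item
The assignment $e_i\mapsto\vf_i^+$, $f_i\mapsto\vf_i^-$, $K_j\mapsto\sum_\la q^{\la_j}1_\la$
defines an isomorphism $U_{n,r}\to\Sc_{n,r}$.
Thus the generators and relations of \ref{second} also present $\Sc_{n,r}$.
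\end{enumerate}
\end{thm}

\begin{proof}
The homomorphism $\Phi$ exists by Proposition \ref{relations} and \eqref{g}.
By Proposition \ref{gen}, it is surjective and maps ${}_\CA\CS_{n,r}$ onto ${}_\CA\Sc_{n,r}$.
Relation \eqref{R7} implies \eqref{R6}, so Proposition \ref{bound} and \eqref{dim} give
\[
\dim\CS_{n,r}\le\sum_{\la\in\vL^+}d(\la)^2=\dim\Sc_{n,r}.
\]
Hence $\Phi$ is injective. This proves (i) and (ii).

For (iii), we show that \ref{first} and \ref{second} differ only by a change of generators.
The algebra defined by \eqref{U1} and \eqref{U4} is the algebra of $\CK$-valued functions on $\vL$,
with $K_j$ taking the value $q^{\mu_j}$ at $\mu$.
The function $K_\la$ takes the value $1$ at $\la$.
It vanishes at every other $\mu\in\vL$, because $\mu_j<\la_j$ for some $j$.
So the substitutions
\[
1_\la=K_\la,\qquad K_j=\sum_{\la\in\vL}q^{\la_j}1_\la,\qquad E_i=e_i,\qquad F_i=f_i
\]
make \eqref{U1} and \eqref{U4} equivalent to \eqref{R1}.
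Given these relations, both \eqref{U2} and \eqref{R2} say that
$1_\mu E_i1_\la=0$ unless $\mu=\la+\al_i$, and that $1_\mu F_i1_\la=0$ unless $\mu=\la-\al_i$.
The Serre relations are the same on both sides,
and \eqref{U5} becomes \eqref{R4} or \eqref{R5} unless $i=j$ is a wall.
In that last case, multiply \eqref{U5} and \eqref{R7} by $1_\mu$ on the left and by $1_\la$ on the right.
For $\mu=\la$ the two relations coincide.
For $\mu\ne\la$ each is equivalent to $1_\mu G_i^\la(F,E)1_\la=0$.
Hence $U_{n,r}\cong\CS_{n,r}$, and (iii) follows from (i).
\end{proof}

\remarks
(i) The dimension bound uses nothing about the $g_i^\la$ except that,
in each of their words, the $F$'s stand to the left of the $E$'s.
This is why their choice does not matter.

(ii) In the arXiv version of \cite{W1}, injectivity is proved by induction on $\la$.
There $\Phi$ is known to be injective on $\CS_{n,r}^{\le0}1_\la$,
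where $\CS_{n,r}^{\le0}$ is the lower Borel subalgebra, and on the ideal $\CS_{n,r}(>\la)$.
One then needs $\Phi$ to map the intersection of these two spaces onto the intersection of their images.
That amounts to injectivity on their sum,
which is not a formal consequence of injectivity on each of them.
Lemma \ref{hw} gives the required inequality of dimensions directly.

\end{document}
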